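\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{M}_2(\R)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gmg}{\Gamma\backslash G}
\newcommand{\ve}{\varepsilon}
\newcommand{\close}{\approx_{\ve}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Lattice orbits in the plane without horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective formula of Maucourant and Weiss
for the distribution of an orbit $\Gamma\vu$ in the plane, where
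$\Gamma$ is a cocompact lattice in $\SL(2,\R)$ or is $\SL(2,\Z)$.
One linear change of variables turns the orbit sum into a count of
matrices in a bounded set, and mixing evaluates this count directly.
Neither equidistribution of horocycles nor a partition of unity is
needed. The argument applies to every lattice and improves the exponent.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The linear action of a lattice $\Gamma$ in $G=\SL(2,\R)$ on
$\PP=\R^2\smallsetminus\{0\}$ is a basic example of a non-amenable group
acting with an infinite invariant measure. Its dense orbits have a
limiting distribution, found by Ledrappier \cite{Le} and Nogueira
\cite{N1}, and for general norms by Gorodnik and Weiss \cite{GW}.
Maucourant and Weiss \cite{MW} obtained an error term which is uniform
in the initial point and in the test function. The aim of this note is
to prove their estimate more simply.

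We follow the notation of \cite{MW}. Let $\|\cdot\|$ be any norm on
$\Mat$, let $|\cdot|$ be the maximum norm on $\R^2$, and let $[\vv,\vw]$
be the matrix with columns $\vv,\vw$. Put
\[
\vv\star\vu=\bigl\|[-u_2\vv,\,u_1\vv]\bigr\|,\qquad
\vv^*=\frac1{v_1^2+v_2^2}\begin{bmatrix}-v_2\\ v_1\end{bmatrix}.
\]
In the Iwasawa coordinates $g=[\vv,\vv^*+s\vv]$, Haar measure on $G$ is
normalized by $d\mu=d\vv\,ds$, and we set $V=\mu(\gmg)$. For a nonzero
$f\in C_c(\PP)$, the orbit sum and its error are
\[
S_{f,\vu}(T)=\sum_{\gamma\in\Gamma,\ \|\gamma\|\le T}f(\gamma\vu),\qquad
E_{f,\vu}(T)=\left|S_{f,\vu}(T)-\frac{2T}{V}
\int_\PP\frac{f(\vv)}{\vv\star\vu}\,d\vv\right|.
\]
For $\theta\in(0,1]$, call $f$ \emph{$\theta$-H\"older} if
\[
\|f\|_\theta=\sup|f|+\Bigl(\int_\PP f(\vv)^2\frac{d\vv}{|\vv|^2}\Bigr)^{1/2}
+\sup_{0<|\vv-\vw|\le|\vv|/2}
\frac{|\vv|^\theta|f(\vv)-f(\vw)|}{|\vv-\vw|^\theta}
\]
is finite. Let $r(f)$ and $R(f)$ be the least and greatest values of
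$|\cdot|$ on the support of $f$, let $v(f)=R(f)/r(f)$, and, given
$\delta_0>0$, let
\[
D_0=\max\Bigl(\frac{R(f)}{|\vu|},\frac{|\vu|}{r(f)}\Bigr),\qquad
B=\Bigl(\frac{R(f)}{|\vu|}\Bigr)^{-\theta\delta_0}(\log v(f)+1).
\]
Finally define $\delta_\Gamma\in(0,\frac12]$ by
$\delta_\Gamma(1-\delta_\Gamma)=\min(\lambda_1,\frac14)$, where
$\lambda_1>0$ is the bottom of the nonzero spectrum of the Laplacian on
$\Gamma\backslash\mathbf H^2$.

\begin{thm}\label{thm:cocompact}
Let $\Gamma$ be cocompact and $0<\delta_0<\delta_\Gamma/6$. There is
$C>0$ such that for all $\theta\in(0,1]$, all $\theta$-H\"older $f$, all
$\vu\in\PP$ and all $T>D_0$,
\[
E_{f,\vu}(T)\le C\|f\|_\theta\frac{R(f)}{|\vu|}
\left(D_0+BT^{1-\theta\delta_0}\right).
\]
\end{thm}

\begin{remark}
This is \cite[Theorem 1.1]{MW}, where the exponent obtained is
$\delta_0=\delta_\Gamma/21$. Here $C$ is also independent of $\theta$.
\end{remark}

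For $\Gamma=\SL(2,\Z)$ one has $\delta_\Gamma=\frac12$, and the slope of
$\vu$ enters the estimate. Among $u_1/u_2$, $u_1/u_2+1$, $-u_2/u_1$ and
$-u_2/u_1+1$, let $z=[0;a_1,a_2,\dots]$ be the number lying in $[0,1)$.
Let $p_k/q_k$, $k\ge0$, be its convergents, and put
$t_k=-\log|z-p_k/q_k|$ and $t_{-1}=-\infty$. If $z=p_n/q_n$ is rational,
the sequences stop at $n$, and $t_n=+\infty$. Set
\[
\tau_1=\log\frac{T|\vu|}{R(f)},\qquad \tau_2=\log\frac{T|\vu|}{r(f)},
\qquad \hat\xi_{f,T,\vu}=\min(e^{\tau_2},Q),
\]
where $Q$ is the largest of the partial quotients
\begin{equation}\label{eq:Q}
a_{k+1}\qquad(k\ge0,\quad \tau_1\le t_{k+1},\quad t_{k-1}\le\tau_2)
\end{equation}
and, in case $z=p_n/q_n$ and $\tau_2>t_{n-1}$, of the number
$e^{\tau_2}/q_n^2$.

\begin{thm}\label{thm:modular}
Let $\Gamma=\SL(2,\Z)$ and $0<\delta_0<1/12$. There is $C>0$ such that
for all $\theta\in(0,1]$, all $\theta$-H\"older $f$, all $\vu\in\PP$ and
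all $T>D_0$,
\[
E_{f,\vu}(T)\le C\|f\|_\theta\frac{R(f)}{|\vu|}
\left(D_0+BT^{1-\theta\delta_0}\,
\hat\xi_{f,T,\vu}^{\,\theta\delta_0}\right).
\]
\end{thm}

\begin{remark}
(1) This is \cite[Theorem 1.5]{MW}, which has $\delta_0=1/48$ and a
further lower bound on $T$.

(2) The arXiv version of \cite{MW} has $a_k$ in place of $a_{k+1}$ in
\eqref{eq:Q}. This is a slip of index: the quantity arising in
\cite[\S7]{MW} is $e^{t_k}/q_k^2$, which is comparable to $a_{k+1}$.
The correction is necessary. Indeed, take $\vu=(z,1)$ with
$z=[0;2,N,1,1,\dots]$, and $f\ge0$ supported away from $\frac12\Z^2$.
For any large $T$, once $N$ is large enough, $S_{f,\vu}(T)=0$, although
the uncorrected definition gives $\hat\xi_{f,T,\vu}=2$.
\end{remark}

Theorem \ref{thm:modular} will follow from a statement about arbitrary
lattices. It says that the formula is accurate as soon as one element
of $\Gamma$ lies deep inside the region
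$|\gamma\vu|\le R(f)$, $\|\gamma\|\le T$.

\begin{thm}\label{thm:general}
Let $\Gamma$ be any lattice and $0<\delta_0<\delta_\Gamma/6$. There is
$C>0$ such that for all $\theta,f,\vu$ as above and all
$T\ge R(f)/|\vu|$,
\[
E_{f,\vu}(T)\le C\|f\|_\theta\frac{R(f)}{|\vu|}
\left(\frac{R(f)}{|\vu|}+(\log v(f)+1)\,T\rho^{2\theta\delta_0}\right),
\]
where
$\rho=\min_{\gamma\in\Gamma}\max\bigl(|\gamma\vu|/R(f),\ \|\gamma\|/T\bigr)$.
\end{thm}

The proof in \cite{MW} cuts $f$ into pieces supported on thin annuli,
lifts each piece to $\gmg$ by means of a cocycle, controls the H\"older
norms of the lifts and smooths them. It then applies the effective
equidistribution theorems for horocycles of Burger \cite{Bu},
Str\"ombergsson \cite{St} and Flaminio--Forni \cite{FF}. We know of no
other proof in this generality. Nogueira \cite{N2} has a better error
term for $\SL(2,\Z)$, squares and the supremum norm, and Kelmer
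\cite{Ke} treats shrinking targets for almost every $\vu$.

None of these steps is used here. If $|\vu|=1$, right multiplication by
$b=[\vu/R(f),\,\vu^*/T]$ carries all the matrices which contribute to
$S_{f,\vu}(T)$ into a fixed ball of $\Mat$. So it is enough to know how
$\Gamma b$ is distributed in that ball, a question which no longer
involves $f$. One application of mixing to two bump functions answers
it. Theorem \ref{thm:cocompact} is proved in
\S\S\ref{sec:measures}--\ref{sec:cocompact}. Cusps cost one further
step, a division with remainder (\S\ref{sec:cusp}).

Several ingredients are borrowed. Counting by smoothing and mixing goes
back to Margulis \cite{Mar}; see also \cite{DRS,EM,GN}. The convergence
of $\Gamma b$ to a measure on singular matrices, for scalar $b\to0$, is
due to Maucourant \cite{M}. Balancing a box by a diagonal matrix is the
renormalization used to derive equidistribution of horocycles from
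mixing, as in \cite[\S9]{V}, and Grimmelt and Merikoski \cite{GM} use it
directly to count in congruence subgroups. Formula \eqref{eq:norm} is a
variant of the norm estimate of \cite[\S2]{MW}, and the matrices of
convergents in \S\ref{sec:last} were applied to orbits in the plane by
Laurent and Nogueira \cite{LN}.

\subsection{Notation}
We fix $0<\delta_0<\delta_\Gamma/6$. The constants implicit in $\ll$,
$\asymp$ and $O(\cdot)$ depend only on $\Gamma$, $\|\cdot\|$ and
$\delta_0$, and in a lemma also on the constants implicit in its
hypotheses. Replacing $(\vu,f)$ by $(\vu/\lambda,f(\lambda\,\cdot))$
leaves the hypotheses and both sides of each theorem unchanged. So we
assume from now on that $|\vu|=1$, and we write $R=R(f)$.

\section{Measures on the space of matrices}\label{sec:measures}

\subsection{The measures}
For $b\in\Mat$ with $\det b>0$, let
\[
\nu_b=V\det b\,\sum_{\gamma\in\Gamma}\delta_{\gamma b}.
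\]
This measure depends only on the set $\Gamma b$. For $t\ge0$, let
$\mu_t$ be the image of $d\vv\,ds$ under
$(\vv,s)\mapsto[\vv,t\vv^*+s\vv]$. It is carried by the matrices of
determinant $t$, and $\mu_1=\mu$. The substitution
$\vv\mapsto\sqrt t\,\vv$ gives
\begin{equation}\label{eq:scale}
\int\Phi\,d\mu_t=t\int_G\Phi(\sqrt t\,x)\,d\mu(x)\qquad(t>0).
\end{equation}
For fixed $\vv$, the condition $\|[\vv,t\vv^*+s\vv]\|\le A$ confines $s$
to an interval of length $O(A/|\vv|)$. Hence, for any function
$\psi\ge0$ and uniformly in $t\ge0$,
\begin{equation}\label{eq:volume}
\int_{\|[\vv,\vw]\|\le A}\psi(|\vv|)\,d\mu_t\ll A\int_0^{O(A)}\psi(r)\,dr.
\end{equation}

\subsection{Comparing measures}
We use a local form of the L\'evy--Prokhorov distance. Let $Z^\eta$
denote the open $\eta$-neighborhood of $Z\subset\Mat$. For $0<\ve\le1$
and locally finite measures $\alpha,\beta$ on $\Mat$, write
$\alpha\close\beta$ if, for every $A>0$ and every Borel set
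$Z\subset\{\|M\|\le A\}$,
\begin{equation}\label{eq:close}
\alpha(Z)\le\beta(Z^{C\ve})+C\ve\quad\text{and}\quad
\beta(Z)\le\alpha(Z^{C\ve})+C\ve .
\end{equation}
Here $C$ is an implicit constant which may also depend on $A$. The
relation is transitive, because $Z^{C\ve}$ lies in the ball of radius
$A+C$. Directly from the definition, it holds in each of two situations.
\begin{enumerate}
\item[(a)] \emph{Little mass is changed:} for every $A$, the measure
$|\alpha-\beta|$ gives mass $O_A(\ve)$ to the ball of radius $A$.
\item[(b)] \emph{Mass is moved a little:} $\alpha$ and $\beta$ are the
images of one measure under two matrix-valued maps $M$ and $M'$ with
\[
\|M-M'\|\ll\ve\bigl(1+\min(\|M\|,\|M'\|)\bigr).
\]
\end{enumerate}
For example,
\begin{equation}\label{eq:cone}
t\ll\ve^2\quad\Longrightarrow\quad\mu_t\close\mu_0 .
\end{equation}
Indeed, by \eqref{eq:volume} and (a) we may delete from both measures
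the part where $|\vv|<\ve$. On the rest $|t\vv^*|\ll t/\ve\ll\ve$, so
(b) applies.

\section{From the plane to the space of matrices}

Suppose that $T\ge R$, and put
\begin{equation}\label{eq:b}
b=[\vu/R,\ \vu^*/T],\qquad\text{so that}\qquad \det b=\frac1{RT}.
\end{equation}
The matrix $[\vu,\vu^*]^{-1}$ is bounded and its second row is
$(-u_2,u_1)$. Since $[\vv,\vw]b^{-1}=[R\vv,T\vw][\vu,\vu^*]^{-1}$, we get
\begin{equation}\label{eq:norm}
T^{-1}\bigl\|[\vv,\vw]b^{-1}\bigr\|=\vw\star\vu+O(|\vv|R/T).
\end{equation}
Note that $\vw\mapsto\vw\star\vu$ is a norm, and $\vw\star\vu\asymp|\vw|$.

\begin{lem}\label{lem:plane}
If $T\ge R$ and $\nu_b\close\mu_0$ for the matrix \eqref{eq:b}, then
\[
E_{f,\vu}(T)\ll\|f\|_\theta\,R\left(R+(\log v(f)+1)\,T\ve^\theta\right).
\]
\end{lem}

\begin{proof}
Normalize $\|f\|_\theta=1$, and let $F(\vv)$ be the positive or the
negative part of $f(R\vv)$, with $F(0)=0$. Then $0\le F\le1$, the
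function $F$ vanishes outside $1/v(f)\le|\vv|\le1$, and
\begin{equation}\label{eq:holder}
|F(\vv')-F(\vv)|\le2\bigl(|\vv'-\vv|/|\vv|\bigr)^\theta
\qquad(\vv\in\PP,\ \vv'\in\R^2),
\end{equation}
the case $|\vv'-\vv|>|\vv|/2$ being trivial. For $M=[\vv,\vw]$ let
$\Phi(M)=F(\vv)\,\one\{\|Mb^{-1}\|\le T\}$, so that
\[
\int\Phi\,d\nu_b=\frac V{RT}\sum_{\|\gamma\|\le T}F(\gamma\vu/R).
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\int\Phi\,d\nu_b=2\int\frac{F(\vv)}{\vv\star\vu}\,d\vv
+O\Bigl(\frac RT+(\log v(f)+1)\ve^\theta\Bigr).
\end{equation}
The lemma then follows on multiplying by $RT/V$, substituting
$\vv\mapsto\vv/R$, and subtracting the formulas for the two parts of $f$.

By \eqref{eq:norm}, $\Phi$ vanishes outside a ball of radius $O(1)$. Let
$C$ be the constant in \eqref{eq:close} for this ball, and let
$\Phi^+(M)$ and $\Phi^-(M)$ be the supremum and infimum of $\Phi(M')$
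over $\|M'-M\|<C\ve$. These functions are semicontinuous, and
\[
\{\Phi^->\lambda\}^{C\ve}\subset\{\Phi>\lambda\},\qquad
\{\Phi>\lambda\}^{C\ve}\subset\{\Phi^+>\lambda\}.
\]
Applying \eqref{eq:close} and integrating over $0<\lambda<1$, we obtain
\begin{equation}\label{eq:sandwich}
\int\Phi^-\,d\mu_0-C\ve\le\int\Phi\,d\nu_b\le\int\Phi^+\,d\mu_0+C\ve .
\end{equation}

Let $M'=[\vv',\vw']$ be within $C\ve$ of $[\vv,s\vv]$. Then
$|\vv'-\vv|\le\eta$, where $\eta$ is a constant multiple of $\ve$. If
$F(\vv')\neq0$, then by \eqref{eq:norm} the number $T^{-1}\|M'b^{-1}\|$
differs from $|s|\,(\vv\star\vu)$ by at most $\zeta$, a constant
multiple of $\ve+R/T$. So, with
$\omega(\vv)=\sup_{|\vv'-\vv|\le\eta}|F(\vv')-F(\vv)|$,
\begin{align*}
\Phi^+([\vv,s\vv])&\le(F(\vv)+\omega(\vv))\,
\one\{|s|\,(\vv\star\vu)\le1+\zeta\},\\
\Phi^-([\vv,s\vv])&\ge(F(\vv)-\omega(\vv))\,
\one\{|s|\,(\vv\star\vu)\le1-\zeta\}.
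\end{align*}
Integrate the right-hand sides over $s$ and then over $\vv$. Since
$\zeta\ll1$ and $\int F(\vv)|\vv|^{-1}d\vv\ll1$, both results have the
form
\[
2\int\frac{F(\vv)}{\vv\star\vu}\,d\vv
+O\Bigl(\zeta+\int\frac{\omega(\vv)}{|\vv|}\,d\vv\Bigr).
\]
We have $\omega\le1$. If $|\vv|\ge\eta$ and $\omega(\vv)\ne0$, then
$1/(2v(f))\le|\vv|\le1+\eta$. Thus \eqref{eq:holder} and the inequality
$r^{-\theta}\le1+1/r$ give
\[
\int\frac{\omega(\vv)}{|\vv|}\,d\vv
\ll\eta+\eta^\theta\int_{1/(2v(f))}^{1+\eta}r^{-\theta}\,dr
\ll(\log v(f)+1)\,\ve^\theta .
\]
Together with \eqref{eq:sandwich}, this proves \eqref{eq:goal}.
\end{proof}

\section{Effective mixing}

Our only analytic input is the classical decay of matrix coefficients;
see \cite[\S9.1]{V}, or its restatement in \cite[\S2.5]{Ke}. Let
$\|\psi\|_{2,1}$ be the sum of the $L^2$ norms of $\psi$ and of its
first derivatives along a fixed basis of left-invariant vector fields.

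\begin{thm}\label{thm:mixing}
Let $\Gamma$ be a lattice in $G$ and $0<\kappa<2\delta_\Gamma$. For all
$\psi_1,\psi_2\in C_c^\infty(\gmg)$ and all $x\in G$,
\[
\left|\int_{\gmg}\psi_1(y)\psi_2(yx)\,d\mu(y)
-\frac1V\int\psi_1\,d\mu\int\psi_2\,d\mu\right|
\ll_\kappa\|x\|^{-\kappa}\|\psi_1\|_{2,1}\|\psi_2\|_{2,1}.
\]
\end{thm}

We take $\kappa=12\delta_0$. In particular $\kappa<1$.

\begin{lem}\label{lem:thick}
Let $0<\ve\le1$, and let $b$ be any matrix of determinant $t>0$ such that
$\|b\|^2\ll t/\ve$ and $t^{\delta_0}\ll\ve$. Then $\nu_b\close\mu_0$.
\end{lem}

\begin{proof}
Write $b=\sqrt t\,g$, so that $g\in G$ and $\|g\|^2\ll1/\ve$. Let
$U=\{p\in G:\|p-I\|<c\ve\}$. Every element of $UU^{-1}$ or of
$gUU^{-1}g^{-1}$ is $I+O(c)$. Hence, for a small enough constant $c$,
both $U$ and $gU$ inject into $\gmg$. As $\dim G=3$, there is a smooth
$\phi\ge0$ supported in $U$, with $\int\phi\,d\mu=1$ and
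$\|\phi\|_{2,1}\ll\ve^{-5/2}$. The functions
\[
\psi_1(\Gamma x)=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}x),\qquad
\psi_2(\Gamma x)=\sum_{\gamma\in\Gamma}\phi(g^{-1}\gamma^{-1}x)
\]
have integral $1$, and by injectivity they have the same Sobolev norm as
$\phi$.

Give $\Gamma\times U\times U$ the product of counting measure with
$\phi(p)\phi(q)\,d\mu(p)\,d\mu(q)$. Its image under
$(\gamma,p,q)\mapsto x=p^{-1}\gamma gq$ has, with respect to $\mu$, the
density
\[
K(x)=\sum_{\gamma\in\Gamma}\int_G\phi(p)\,\phi(g^{-1}\gamma^{-1}px)\,d\mu(p)
=\int_{\gmg}\psi_1(y)\psi_2(yx)\,d\mu(y).
\]
Multiply the product measure by $Vt$, and consider its images under
$M=\gamma b$ and $M'=p^{-1}\gamma bq$. The first is $\nu_b$. By
\eqref{eq:scale}, the second is $\nu'=VK(\,\cdot\,/\sqrt t)\,\mu_t$.
Since $p^{\pm1}$ and $q^{\pm1}$ are $I+O(\ve)$, (b) gives
$\nu_b\close\nu'$.

By Theorem \ref{thm:mixing}, for every $M$ of determinant $t$,
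\[
\bigl|VK(M/\sqrt t)-1\bigr|\ll\ve^{-5}\,t^{6\delta_0}\|M\|^{-\kappa}
\ll\ve\,\|M\|^{-\kappa}.
\]
Also $\int_{\|M\|\le A}\|M\|^{-\kappa}d\mu_t=O_A(1)$, by
\eqref{eq:volume} with $\psi(r)=r^{-\kappa}$. So (a) gives
$\nu'\close\mu_t$. Finally $t\ll\ve^{1/\delta_0}\le\ve^2$, and
$\mu_t\close\mu_0$ by \eqref{eq:cone}.
\end{proof}

\section{Proof of Theorem \ref{thm:cocompact}}\label{sec:cocompact}

Since $T>D_0$, we have $T>R$ and $RT>1$. Let $b$ be as in \eqref{eq:b},
and put $t=1/(RT)$ and $\ve=t^{\delta_0}<1$. As $\gmg$ is compact, some
$\gamma\in\Gamma$ satisfies $\|\gamma b/\sqrt t\|\ll1$. Lemma
\ref{lem:thick}, applied to $\gamma b$, shows that
$\nu_b=\nu_{\gamma b}\close\mu_0$. Lemma \ref{lem:plane} now gives the
theorem, because $R\le D_0$ and
$(\log v(f)+1)\,T\ve^\theta=BT^{1-\theta\delta_0}$. \qed

\section{Coming down from a cusp}\label{sec:cusp}

The hypothesis $\|b\|^2\ll t/\ve$ in Lemma \ref{lem:thick} keeps
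$\Gamma b/\sqrt t$ from lying far out in a cusp. When it does lie far
out, the set $\Gamma b$ is made of very fine arithmetic progressions,
and we may group their terms into blocks.

\begin{lem}\label{lem:cusp}
Let $\Gamma$ be any lattice, $0<\ve\le1$, and let $b$ be any matrix with
$\det b>0$ and $\|b\|^{2\delta_0}\ll\ve$. Then $\nu_b\close\mu_0$.
\end{lem}

\begin{proof}
If $\Gamma$ is cocompact, apply Lemma \ref{lem:thick} to a suitable
$\gamma b$ as in \S\ref{sec:cocompact}, using $\det b\ll\|b\|^2$.
Otherwise let
$h=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. The
surface $\Gamma\backslash\mathbf H^2$ is the union of a compact set and
finitely many cusps \cite[\S2.2]{Iw}. In terms of matrices, there are a
finite set $\Sigma\subset G$, with $\sigma h\sigma^{-1}\in\Gamma$ for
all $\sigma\in\Sigma$, and a compact set $\Omega\subset G$, such that
$G=\Gamma\,\Sigma\,\{\diag(\lambda,\lambda^{-1}):\lambda\ge1\}\,\Omega$.
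Thus
\[
\Gamma b=\Gamma\sigma\diag(x,y)\,g_0,\qquad
0<y\le x,\quad\sigma\in\Sigma,\quad g_0\in\Omega .
\]
If $[\vv,\vw]\in\Gamma\sigma$, then
$[\vv,\vw]\,h\,[\vv,\vw]^{-1}=I+[-v_2\vv,v_1\vv]$ is a nontrivial
element of $\Gamma$, so $|\vv|\gg1$ by discreteness. Since
$b=[x\vv,y\vw]g_0$ for one such matrix, $x\ll\|b\|$.

Put $m=\lceil\ve x/y\rceil$ and $b'=\sigma\diag(x,my)\,g_0$. Then
$\ve x\le my\le\ve x+y\le2x$, whence
\[
\|b'\|^2\ll x^2\le\ve^{-1}\det b',\qquad
\det b'\le2x^2\ll\|b\|^2 .
\]
So $\nu_{b'}\close\mu_0$ by Lemma \ref{lem:thick}. If $m=1$ we are done.
If $m\ge2$, then $y<\ve x$ and $my\le2\ve x$, and we show that
$\nu_b\close\nu_{b'}$.

Since $\Gamma\sigma h=\Gamma\sigma$, the set $\Gamma\sigma$ is a
disjoint union of progressions $\{[\vv,\vw+n\vv]:n\in\Z\}$. In each we
choose $\vw=\vv^*+s\vv$ with $0\le s<1$, so that $|\vw|\ll|\vv|$. Give
every $[\vv,\vw+n\vv]\in\Gamma\sigma$ the mass $Vxy$, and send it to
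\[
M=\bigl[x\vv,\ y(\vw+n\vv)\bigr]g_0\qquad\text{and}\qquad
M'=\bigl[x\vv,\ my(\vw+\lfloor n/m\rfloor\vv)\bigr]g_0 .
\]
The first map is a bijection onto $\Gamma b$, and the second is
$m$-to-one onto $\Gamma b'$. Hence the image measures are $\nu_b$ and
$\nu_{b'}$. Moreover
\[
\|M-M'\|\ll my|\vv|\ll\ve x|\vv|\ll\ve\min(\|M\|,\|M'\|),
\]
so (b) applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:modular}}
\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\rho>1$, then $S_{f,\vu}(T)=0$ and the main term is
$O(\|f\|_\theta RT)$, so the bound is trivial. If $\rho\le1$, let $b$ be
as in \eqref{eq:b}, and let $\gamma$ attain the minimum defining $\rho$.
Then $\gamma b=[\gamma\vu/R,\gamma\vu^*/T]$ has norm $O(\rho)$. Lemma
\ref{lem:cusp} gives $\nu_b=\nu_{\gamma b}\close\mu_0$ with
$\ve=\rho^{2\delta_0}$, and Lemma \ref{lem:plane} finishes the proof.
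\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
By Theorem \ref{thm:general}, it is enough to show that
$RT\rho^2\ll\hat\xi_{f,T,\vu}$. Note that $e^{\tau_1}=T/R>1$ and
$\tau_1\le\tau_2$. We use the standard facts \cite[Chapter X]{HW} that
the $t_j$ increase and that, whenever $q_{j+1}$ is defined,
\begin{equation}\label{eq:cf}
q_jq_{j+1}\le e^{t_j}\le2q_jq_{j+1},\qquad q_{j+1}\le2a_{j+1}q_j .
\end{equation}

By the definition of $z$, one of four fixed elements of $\Gamma$ sends
$\vu$ to a bounded multiple of the column $(z,1)$. Let $\gamma_0=I$, and
for $k\ge1$ let $\gamma_k\in\Gamma$ have rows $\pm(q_{k-1},-p_{k-1})$
and $(q_k,-p_k)$. Then $\|\gamma_k\|\ll q_k$, and by \eqref{eq:cf} the
image of $(z,1)$ under $\gamma_k$ has norm at most $1/q_k$. Therefore
\begin{equation}\label{eq:rho}
RT\rho^2\ll\max\bigl(e^{\tau_1}/q_k^2,\ q_k^2/e^{\tau_1}\bigr)
\qquad\text{for every convergent }p_k/q_k .
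\end{equation}
Taking $k=0$ gives $RT\rho^2\ll e^{\tau_2}$.

Now take the $k\ge0$ for which $t_{k-1}<\tau_1\le t_k$. If $z=p_k/q_k$,
the first term of the maximum is at most $e^{\tau_2}/q_k^2\le Q$. If
not, it is at most $4a_{k+1}\le4Q$, by \eqref{eq:cf} and because $k$
satisfies the conditions in \eqref{eq:Q}. If $k=0$, the second term is
smaller than the first. If $k\ge1$, it is at most
$q_k/q_{k-1}\le2a_k\le2Q$, because $k-1$ satisfies the conditions in
\eqref{eq:Q}. Hence $RT\rho^2\ll\min(e^{\tau_2},Q)$, as required.
\end{proof}

\begin{remark}
Suppose that $z$ is $\beta$-diophantine, so that
$q_{k+1}\ll_z q_k^{\beta-1}$. Choose $k$ with
$q_k^2\le e^{\tau_1}<q_{k+1}^2$. Then \eqref{eq:rho}, for $k$ and for
$k+1$, gives
\[
RT\rho^2\ll\bigl(e^{\tau_1}/q_k^2\bigr)^{1-1/\beta}
\bigl(q_{k+1}^2/e^{\tau_1}\bigr)^{1/\beta}\ll_z e^{\tau_1(\beta-2)/\beta}.
\]
This is the bound which the applications to diophantine slopes in
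\cite{MW} require of $\hat\xi_{f,T,\vu}$. They therefore follow from
Theorem \ref{thm:general}, and are not affected by the change of index
in \eqref{eq:Q}.
\end{remark}

\end{document}
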